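# Choreography realizability is undecidable: a complete classification of communication topologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** A conversation protocol, or choreography, is a finite automaton that prescribes the global order in which peers send messages. It is realizable if some system of automata communicating through FIFO queues has exactly these send sequences. A decision procedure was published in 2012, but the small-model argument behind it was later refuted. We prove that realizability is undecidable, already for three peers. For both mailbox and peer-to-peer queues, we then determine exactly the communication topologies on which it is decidable. On each of these, a state-decoration test decides it, in polynomial time for deterministic protocols.

## 1. The problem and the results

### Definitions

A *topology* T is a finite directed graph without loops. Its vertices are *peers* and its edges are *channels*. Every peer counts as reachable from itself.

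Each letter a of a finite alphabet Σ is assigned a channel (src a, dst a). It is an *output* of src a and an *input* of dst a. Let Σ_p be the set of inputs and outputs of p, and let π_p be the projection onto Σ_p.

A *system* S has an automaton over Σ_p for each peer p, with all states accepting. A transition on an output appends that letter to a FIFO queue of its destination. A transition on an input removes that letter from the head of its queue. Queues are unbounded and initially empty. There are two standard semantics:

- **mailbox:** each peer has one queue;
- **peer-to-peer (p2p):** each peer has one queue per incoming channel.

Conv(S) is the set of send sequences of finite executions of S.

A *protocol* is a finite automaton over Σ with all states accepting. Its language L is nonempty and prefix-closed. It is *realizable* if L = Conv(S) for some finite-state system S. In the decision problem, T is fixed, and Σ and the protocol are the input.

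Basu, Bultan and Ouederni [2] use mailboxes and also require S to be *well-formed*: from every reachable configuration, each queue can be emptied. This requirement does not change which protocols are realizable (Section 2).

### Previous work

The problem goes back to Bultan, Fu, Hull and Su [3] and to Fu, Bultan and Su [8], who gave sufficient conditions. Decidability was claimed in [2], by a reduction to queues of size one. Finkel and Lozes [7] refuted the small-model property underlying this line of work. Schewe, Aït-Ameur and Benyagoub [13] later stated a decidable characterization, by conditions that exclude concurrent messages.

The strongest neighbouring results concern *send-synchronizability*: does a given system have the same send sequences as under rendezvous communication? This is undecidable for p2p queues [7] and for mailboxes (Delpy, Muscholl and Sutre [5]). Decidability results are known for oriented rings [7] and directed trees [6]. These results do not settle realizability, where no system is given.

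Realizability of message sequence charts and global session types is a different problem, because receptions are observed. It is undecidable in general [11, 14], for specifications that denote non-regular languages. Its deadlock-free version is decidable for bounded chart graphs [1] and for sender-driven protocols, including with mailboxes [10].

### Results

A *chain* is a sequence of channels e_1, …, e_n. Each consecutive pair e_j, e_{j+1} is joined by a specified *link*, of one of three kinds:

- a **fork** at t: both channels leave t;
- a **relay** at t: e_j enters t and e_{j+1} leaves t;
- a **merge** at t: both channels enter t.

Call T **mailbox-hard** if there are a channel (p, r) and a chain such that:

1. the first channel of the chain enters p and the last enters r;
2. no channel of the chain leaves p;
3. p is reachable from r and from every peer at which the chain has a merge.

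Call T **p2p-hard** if some peer p has an outgoing channel and has in-neighbours s, q, r such that:

1. s ≠ q and q ≠ r (s = r is allowed);
2. q is reachable from s in T;
3. r is reachable from q in T − p.

**Theorem 1.** Fix a topology T and one of the two semantics.

- If T is hard for that semantics, realizability over T is undecidable.
- Otherwise it is decidable in polynomial space, and in polynomial time for deterministic protocols.

The following cases are read off from the definitions.

| Topology | Mailbox | P2p |
|---|---|---|
| Two peers, or an oriented ring | decidable | decidable |
| The line p ⇄ r ⇄ t | undecidable | decidable |
| s → q → r, all three sending to p, and p → p′ | decidable | undecidable |
| Complete graph on at least three peers | undecidable | undecidable |

Every acyclic topology is decidable for mailboxes. A strongly connected topology is decidable for p2p exactly when deleting any one channel destroys strong connectivity.

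The literature contains several variants of the definition. The next theorem gives undecidability for several of them at once.

**Theorem 2.** Consider mailboxes on the line p ⇄ r ⇄ t. From a 2-tag system one can compute a protocol L with these properties.

- If the tag system halts, then every system S with L ⊆ Conv(S), even an infinite-state one, has a send sequence outside L.
- If it does not halt, then the determinized projections of L realize L. They form a well-formed system in which some send is always enabled.

In particular, the problem that [2] claims to decide is undecidable.

### Method

We build on the *state decoration* of Li, Stutz and Wies [9]. To verify an implementation of a session type, they label each local state with the protocol states reachable on the same local word. They then require every send of that state to be enabled throughout its label.

When receptions are hidden, a peer must also act correctly on histories whose local words differ by arbitrarily long delays. We extend decoration to allow one adjacent swap, or unread messages at the ends of queues. On topologies that are not hard, every counterexample can be reduced to one of these forms. On hard topologies, long delays can simulate a tag system.

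## 2. Violations

The *p-events* of a word are its occurrences of letters of Σ_p. We identify events across words by position: "the k-th output of p", or "the k-th letter in queue κ of p".

Write **u ≼_p v** if:

1. u and v have the same sequence of outputs of p;
2. for each queue of p, its letters in u form a prefix of its letters in v;
3. every input event of p that precedes an output event of p in u also precedes it in v.

This relation is a preorder and depends only on π_p(u) and π_p(v). The definition immediately gives the following fact.

**Reordering rule.** Let w be a rearrangement of v. Suppose that whenever a t-event b precedes a t-event c in v but follows it in w, c is an input of t and b does not belong to the queue of c. Then v ≼_t w.

**Lemma 3.** A word w lies in Conv(S) if and only if, for every p, the automaton of p accepts a word x_p with x_p ≼_p w.

*Proof.* Given an execution, let x_p be the sequence of actions of p.

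Conversely, perform the sends in the order of w. Just before the k-th send of p, let p perform the receptions that precede its k-th output in x_p and that it has not yet performed. By conditions 2 and 3, these letters have been sent and appear in their queues in the required order. ∎

Define

  cl(L) = { w : for every p there is u ∈ L with u ≼_p w }.

This is a prefix-closed form of the "prepone and join" closure of [3]. Clearly L ⊆ cl(L).

Let S_L consist of deterministic automata for the languages π_p(L). By Lemma 3, Conv(S_L) = cl(L), so cl(L) is prefix-closed. By Lemma 3 and transitivity, L ⊆ Conv(S) implies cl(L) ⊆ Conv(S), whether or not S is finite-state.

A **violation** is a tuple (p, u, v, a), where a is an output of p and

  u ≼_p v,  ua ∈ L,  v ∈ L,  va ∉ L.

**Lemma 4.** Every violation satisfies va ∈ cl(L) ∖ L. Every shortest word of cl(L) ∖ L equals va for some violation. Hence L is realizable if and only if it has no violation, and in that case S_L realizes it.

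*Proof.* In a violation, ua ≼_p va, and v ≼_t va for all t ≠ p. Thus va ∈ cl(L).

Conversely, let va be a shortest word of cl(L) ∖ L, and let p = src a. Then v ∈ L. Choose u′ ∈ L with u′ ≼_p va, and cut u′ after its last output of p. The result is a word ua ∈ L with u ≼_p v. ∎

To make S_L well-formed, direct every missing input transition to a new state that accepts all inputs and sends nothing. This does not change Conv(S_L). Moreover, if S_L realizes L, its infinite send sequences are exactly the infinite words whose finite prefixes all lie in L. Indeed, each such word can be executed with immediate receptions.

## 3. The decoration test

Call a pair (u, v) **elementary for p** if one of the following holds.

- **(E1)** π_p(u) is obtained from π_p(v) by deleting, for each queue of p, zero or more of the last letters of that queue.
- **(E2)** π_p(u) = x b c y and π_p(v) = x c b y, where c is an input of p and the letter b does not belong to the queue of c.

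Both imply u ≼_p v. Equal projections are a case of (E1). A violation is *elementary* if (u, v) is elementary for p.

**Lemma 5.** For fixed T, the existence of an elementary violation is decidable in polynomial space, and in polynomial time for deterministic protocols.

*Proof.* Suppose the protocol is deterministic, and let δ(w) be the state reached on w. For each p, decorate a state α with the set

  D_p(α) = { δ(v) : u, v ∈ L, δ(u) = α, and (u, v) is elementary for p }.

There is no elementary violation exactly when, for all p and α, each output of p enabled at α is enabled at every state of D_p(α).

We compute these sets by reachability in a product of two copies of the protocol with a finite control. A letter outside Σ_p moves either copy alone.

For (E1), the control stores a set of closed queues. A letter of Σ_p may move both copies unless it belongs to a closed queue. An input of p may also move the second copy alone, which closes its queue.

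For (E2), letters of Σ_p move both copies, with one exception. Once in the run, the first copy alone reads b, then both read c, then the second alone reads b. The control remembers b and checks the condition on b and c.

The product has polynomial size. For a nondeterministic protocol, perform the subset construction on the fly and apply Savitch's theorem. ∎

## 4. The test is complete when T is not hard

Suppose that T is not hard, and that L has a violation but no elementary violation. We derive a contradiction. Together with Lemmas 4 and 5, this proves the decidable half of Theorem 1.

Let ℓ be the least value of |v| in a violation. Call a violation *short* if |v| = ℓ. By Lemma 4,

  every word of cl(L) of length at most ℓ lies in L.  (∗)

### 4.1 Mailboxes

Choose a short violation (p, u, v, a) that minimizes the number of pairs in v consisting of an input of p and a later output of p. Let U be the set of peers from which p is reachable.

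**Step 1: all letters of v have their source in U.** Delete the other letters to obtain v°. For t ∈ U, every letter of Σ_t has its source in U, so π_t(v°) = π_t(v). For t ∉ U we have ε ≼_t v°. Hence v° ∈ cl(L), and v° ∈ L by (∗).

The pair (v°, v) is elementary for p, so v°a ∉ L. Thus (p, u, v°, a) is a violation, and minimality of ℓ gives v° = v.

**Step 2: an input to delay.** If every output of p had equally many preceding inputs of p in u and in v, then (E1) would hold. So let o be the first output of p with more preceding inputs in v than in u. The event just before o in π_p(v) is then an input i, and i does not precede o in u. Write

  v = v_1 i v_2 o v_3,

where v_2 contains no letter of Σ_p.

**Step 3: the rearrangement.** Mark i. Scanning v_2 from left to right, mark a letter c if there is an earlier marked letter b such that the channels of b and c, in this order, form a fork, a relay, or a merge at a peer of U.

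The channel of each marked letter ends a chain that starts with a channel entering p, has no channel leaving p, and has merges only in U. Since T is not mailbox-hard,

  if dst o ∈ U, then no marked letter has destination dst o.  (†)

Let Y be the subsequence of marked letters, and X the subsequence of unmarked letters of v_2. Put

  v′ = v_1 X o Y v_3.

We check that v′ ∈ cl(L).

- For t ∉ U, Step 1 gives ε ≼_t v′.
- For t = p, only i and o have been swapped. So u ≼_p v′ by Step 2.
- For t ∈ U ∖ {p}, consider t-events b before c in v whose order is reversed. Then b is marked, and c is either o or an unmarked letter of v_2. If c were an output of t, a fork or relay would have marked it. So c is an input of t. If b were also an input of t, then either a merge would have marked c, or c = o and (†) would fail. The reordering rule gives v ≼_t v′.

By (∗), v′ ∈ L. The pair (v′, v) satisfies (E2), so v′a ∉ L. Thus (p, u, v′, a) is a short violation with one input–output pair fewer, a contradiction. ∎

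### 4.2 Peer-to-peer queues

Here we must rearrange both u and v.

**Lemma 6.** If x b c y ∈ L and src c ∉ {src b, dst b}, then x c b y ∈ L.

*Proof.* The pair (xb, x) is elementary for src c, so xc ∈ L. The pair (x, xc) is elementary for src b, so xcb ∈ L.

For every prefix y′ of y and every peer t, the pair (x b c y′, x c b y′) is elementary for t. Indeed, the projections are equal unless b, c ∈ Σ_t. In that case c is an input of t and b is on a different channel, so (E2) holds. Induction along y completes the proof. ∎

Fix a short violation (p, u, v, a). Note that p has an outgoing channel.

Call an in-neighbour q of p *front* if another in-neighbour r of p is reachable from q in T − p. Otherwise call it *back*. Inputs of p are front or back according to their source.

Since T is not p2p-hard, a front q is not reachable from any other in-neighbour of p. It is not reachable from p either, since it would then be reachable from r.

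**Advancing a front input.** Suppose wa ∈ L and π_p(w) has adjacent events b c, where c comes from a front q and src b ≠ q. We claim that there is w′ with w′a ∈ L whose projection is π_p(w) with b and c swapped.

Write w = w_1 b w_2 c w_3. Let X consist of the letters of w_2 whose source can reach q, and let Y consist of the rest. Put w′ = w_1 X c b Y w_3. Every source in Xc reaches q, and no source in bY does. Lemma 6 therefore applies to each adjacent swap that leads from wa to w′a.

**Delaying a back input.** Suppose (p, u, w, a) is a short violation and π_p(w) has adjacent events b c, where b comes from a back q and src c ≠ q. Suppose also that swapping them preserves u ≼_p w. We claim that there is a short violation (p, u, w′, a) whose projection π_p(w′) is π_p(w) with b and c swapped.

Let R be the set of peers reachable from q in T − p. Then src c ∉ R. Write w = w_1 b w_2 c w_3. Let Y consist of the letters of w_2 with source in R, and let X consist of the rest. Put w′ = w_1 X c b Y w_3.

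Take t ≠ p and t-events b′ before c′ in w whose order is reversed. Since src b′ ∈ R, we have t ∈ R. Since src c′ ∉ R, the event c′ is an input of t, on a different channel from b′. So w ≼_t w′. Also u ≼_p w′ by assumption. Hence w′ ∈ L by (∗). Finally, (w′, w) satisfies (E2), so w′a ∉ L.

**A common target.** Let o_1, …, o_K be the outputs of p in u and v. The *phase* of a p-event in a word is the number of outputs of p before it. By condition 3, every event of u has a phase in v that is at most its phase in u.

Arrange the p-events of v as

  τ = F_0 B_0 o_1 F_1 B_1 ⋯ o_K F_K B_K B′,

where:

- F_k lists the front inputs of phase k in v, in their order in v;
- B_k lists the back inputs of phase k in u, in their order in u;
- B′ lists the back inputs of v that are absent from u, in their order in v.

Then u ≼_p τ, and τ preserves the order of events with the same source. Two further properties hold.

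(a) *If b precedes c in v but follows it in τ, then b is a back input.* Front inputs and outputs have the same order in v and τ. A back input has at least as large a phase in τ as in v, and it follows the front inputs of its phase. So it cannot overtake a front input or an output.

(b) *If b precedes c in u but follows it in τ, then c is a front input.* The back inputs and outputs of u have the same order in u and τ. A front input of u has at most as large a phase in τ as in u, and front inputs come first in each phase. So it cannot be overtaken by a back input or an output.

Sort π_p(v) into τ by swapping adjacent inverted pairs. By (a), each swap delays a back input. An input that precedes an output in u does so in both v and τ, so that pair is never swapped. The delaying step therefore applies throughout. It yields a violation (p, u, v′, a) with π_p(v′) = τ.

Similarly, (b) and the advancing step yield u′ with u′a ∈ L such that π_p(u′) is τ restricted to the events of u. Now (u′, v′) satisfies (E1). So (p, u′, v′, a) is an elementary violation, a contradiction. ∎

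## 5. Undecidability when T is hard

As in [1, 11], we use two modes of behaviour that a peer can confuse exactly when a word equation has a solution. The additional task is to keep the set of all send sequences regular while ensuring that no other violation arises.

### 5.1 Tag systems

A *2-tag system* has an alphabet Γ, a partial map P: Γ → Γ\*, and a start word σ. One step rewrites γγ′x to xP(γ), where γ, γ′ ∈ Γ. Let H be the regular set of words to which no step applies. It is undecidable whether the run from σ reaches H [4]. We may assume σ ∉ H, so |σ| ≥ 2.

Let A be the set of pairs (γ, γ′) for which P(γ) is defined. Define morphisms g, h: A\* → Γ\* by h(γ, γ′) = γγ′ and g(γ, γ′) = P(γ). The next observation is essentially due to Post [12].

**Lemma 7.** The system halts if and only if σg(z) = h(z)ρ for some z ∈ A\* and ρ ∈ H. If it halts, there is such a solution with z ≠ ε and |h(z′)| ≤ |σg(z′)| for every prefix z′ of z.

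*Proof.* If the first k steps delete the pairs z_1, …, z_k and leave the word x_k, then

  h(z_1⋯z_k) x_k = σ g(z_1⋯z_k).

A halting run therefore gives the required solution.

Conversely, let z = z_1⋯z_N and ρ be a solution, and suppose the run is infinite. Assume its first k < N steps delete z_1, …, z_k. By the displayed equation, x_k is a prefix of h(z_{k+1}⋯z_N)ρ. As |x_k| ≥ 2, the next step deletes z_{k+1}. By induction x_N = ρ ∈ H, a contradiction. ∎

### 5.2 Passing tokens along a chain

Fix a chain e_1, …, e_n with n ≥ 2, an index m, and a *data channel* outside the chain. Introduce two kinds of letters:

- *tokens* (j, d) of *type* j on channel e_j, with *value* d ∈ A ∪ {#};
- *data letters* Γ ∪ {⊣} on the data channel.

Write [d] for the *clock token* (m, d). Let μ be the projection onto clock tokens and data letters. For z = z_1⋯z_N ∈ A\* and ρ ∈ H, put

  Early(z) = σ [z_1] g(z_1) ⋯ [z_N] g(z_N) ⊣ [#],

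  Late(z, ρ) = [z_1] h(z_1) ⋯ [z_N] h(z_N) ρ ⊣ [#].

The sets Early and Late of all such words are regular and disjoint.

The *round* with value d is the word (1, d)(2, d)⋯(n, d). Let Rounds(z) be the concatenation of the rounds with values z_1, …, z_N, #.

We use three properties of a word w.

- It is **(i, j)-complete** if its projection onto types i and j is (i, d_1)(j, d_1)⋯(i, d_k)(j, d_k) with d_k = #.
- It **overruns (i, j)** if some prefix has at least two more tokens of type i than of type j.
- Let w|_j be its projection onto types j and j+1. Call w|_j *aligned* if it is a prefix of a concatenation of pairs (j, d)(j+1, d). The word w is **j-correct** if w|_j is aligned, or if the shortest non-aligned prefix of w|_j ends in a token of type j.

In the second case of the last definition, w overruns (j, j+1), and all extensions of w are j-correct. Informally, a relay must copy tokens faithfully until it has a backlog of two, and it is unconstrained afterwards. This is a regular condition, and it is inherited by prefixes.

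We define protocols by regular *rules* that say when a letter is permitted. The language L consists of the words in which every letter is permitted by all rules after the prefix before it. Both reductions use the following two rules.

- **(R1)** No token of type j follows (j, #). No data letter follows ⊣.
- **(R2)** If link j is a fork or a relay, a token of type j+1 is permitted only if the resulting word is j-correct.

Only a token of type j+1 can destroy j-correctness. So all words of L are j-correct for every fork or relay j.

A rule for an output c of t is *monotone* if, for all u, v ∈ L with u ≼_t v, it permits c after v whenever it permits c after u. If all rules are monotone, there is no violation. A rule that depends only on the outputs of t is monotone.

**Lemma 8.** Suppose that e_i enters t, e_j leaves t, and u ≼_t v. If u overruns (i, j), then so does v.

*Proof.* For some k, the (k+2)-th token of type i exists in u and precedes the (k+1)-th token of type j, if there is one. By the definition of ≼_t, the same holds in v. ∎

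**Lemma 9.** Rules (R1) and (R2) are monotone.

*Proof.* Rule (R1), and rule (R2) at a fork, depend only on the sender's outputs.

Let link j be a relay at t. Suppose u, v ∈ L, u ≼_t v, and u·(j+1, d) is j-correct. If v|_j is not aligned, every extension of v is j-correct, and we are done.

Otherwise v does not overrun (j, j+1), so neither does u. Hence u|_j is aligned, and it stays aligned when (j+1, d) is appended. So for some k, u has k tokens of type j+1 and k+1 tokens of type j, the last being (j, d). The word v has the same k tokens of type j+1 and the same first k+1 tokens of type j. Therefore v|_j·(j+1, d) is aligned. ∎

**Lemma 10.** Suppose that w obeys (R1), is j-correct for all j < n, does not overrun (1, n), and contains (n, #). Then its token subsequence is Rounds(z), where z# is the sequence of values of its type-n tokens.

*Proof.* We show inductively that the tokens follow rounds. Suppose the tokens so far are complete rounds followed by (1, d)⋯(i, d), where 0 ≤ i < n.

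If the next token has type 1, then i = 0, because w does not overrun (1, n).

If it has type j+1, the projection onto types j and j+1 is aligned so far, and j-correctness forces it to stay aligned. Hence i = j and the token is (j+1, d).

Finally, (R1) allows no token after the round with value #. ∎

**Witness words.** Suppose the tag system halts, and take z and ρ as in the second part of Lemma 7. Form W_E from Rounds(z) by inserting each data block of Early(z) immediately before the clock token that follows that block. Form W_L from Late(z, ρ) in the same way.

Both words obey (R1) and (R2). By Lemma 7:

**(W)** W_E and W_L have the same token sequence and the same data sequence. Each data letter is preceded by at most as many tokens in W_E as in W_L.

### 5.3 Mailboxes

Let the channel (p, r) and the chain e_1, …, e_m witness mailbox-hardness. Extend the chain by relays along a simple path from r to p. This gives e_1, …, e_n, where e_1 and e_n enter p, e_m enters r, and no channel leaves p. The data channel is (p, r).

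We define *checks* on a word w, each owned by a peer.

- For each merge j, the peer at that merge checks that w is (j, j+1)-complete.
- Peer p checks that w is (1, n)-complete.
- Peer r checks that μ(w) ∈ Early ∪ Late.

Each check concerns the projection onto a set of inputs of its owner t. Once the check holds, (R1) forbids further letters of that set. Since t has a single queue, we obtain:

**(S)** Let u, v ∈ L, where u is a prefix of v or u ≼_t v. If a check owned by t holds in u, then it holds in v, with the same projection.

For each check whose owner is not p, fix a simple path from the owner to p. Put a fresh *report* letter on each channel of that path. Call w *certified* if the checks owned by p hold in w and the last report of every other check occurs in w.

Add a letter *alarm* on (p, r) and two more rules.

- **(R3)** The first report of a check is permitted when the check holds. Each later report is permitted when its predecessor has occurred.
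- **(R4)** The alarm is permitted when w is certified and μ(w) ∈ Early.

Rule (R3) is monotone, by (S) and because the predecessor of a report is an input of its sender.

By (S), all checks hold in a certified word w ∈ L. So Lemma 10 applies to w. Its tokens are Rounds(z) for some z, and μ(w) is Early(z) or some Late(z, ρ).

**If the tag system does not halt, L is realizable.** It remains to show that (R4) is monotone. Let u, v ∈ L with u ≼_p v, and suppose the alarm is permitted after u.

By (S) and condition 2, v is certified and has the same type-n tokens as u. So both words have tokens Rounds(z) for the same z, and μ(u) = Early(z). Data letters are outputs of p, so u and v have the same data sequence. If μ(v) = Late(z, ρ), then σg(z) = h(z)ρ, contradicting Lemma 7. Hence μ(v) ∈ Early, and the alarm is permitted after v.

**If the tag system halts, L has a violation.** Let C list all reports, path by path. Put u = W_E C and v = W_L C. Both words lie in L and are certified.

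The outputs of p in these words are exactly the data letters. Its inputs are tokens and reports, in the same order in both words. So (W) gives u ≼_p v. The alarm is permitted after u but not after v. ∎

### 5.4 Peer-to-peer queues

Let p, s, q, r witness p2p-hardness. Start the chain with e_1 = (s, p). After a fork at s, continue by relays along:

1. a simple path from s to q;
2. a path from q to r in T − p, whose first channel is e_m;
3. the channel (r, p);
4. a channel e_n leaving p.

This chain has no merges and does not contain (q, p). The data channel is (q, p). Add a letter *alarm* on e_n.

Call w *bad* if it is (1, n)-complete and μ(w) ∈ Early. Use (R1), (R2) and the following two rules.

- **(R3′)** A data letter or clock token is permitted only if the μ-projection remains a prefix of a word in Early ∪ Late.
- **(R4′)** The alarm is permitted when w is not bad.

Rule (R3′) depends only on the outputs of q, so it is monotone.

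**If the tag system does not halt, L is realizable.** Let u, v ∈ L with u ≼_p v and v bad. We show that u is bad, which makes (R4′) monotone.

The word v does not overrun (1, n). By Lemma 8, neither does u. The two words have the same type-n tokens, since these are outputs of p. By Lemma 10, both have tokens Rounds(z) for the same z. In particular, u is (1, n)-complete and μ(v) = Early(z).

Since μ(u) contains [#], rule (R3′) makes it Early(z) or some Late(z, ρ). The data sequence of u is a prefix of that of v, and each ends at its only ⊣. So the two data sequences are equal, and Lemma 7 excludes Late(z, ρ). Hence u is bad.

**If the tag system halts, L has a violation.** Put u = W_L and v = W_E. Both lie in L.

Channel (q, p) carries only data and all other channels carry only tokens. So each queue receives the same sequence in both words. The outputs of p are tokens, and (W) gives u ≼_p v. The alarm is permitted after u but not after v. ∎

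All rules are effectively regular, so in both reductions a deterministic automaton for L is computable. This completes the proof of Theorem 1.

## 6. Proof of Theorem 2

Apply Section 5.3 to the line p ⇄ r ⇄ t, with the chain

  e_1 = (r, p), e_2 = (r, t), e_3 = (t, r), e_4 = (r, p)

and m = 3. Its links are a fork at r, a relay at t, and a relay at r. Let L_0 be the resulting protocol.

Add a letter ⊥ on (p, r) that is always permitted. After ⊥ has occurred, forbid the alarm and permit every letter on (r, p). Keep all other rules. Call the new language L. Its words without ⊥ are exactly those of L_0.

If the tag system halts, the violation of L_0 is a violation of L. Section 2 then gives the first claim. Assume from now on that the tag system does not halt.

**L has no violation.** The rules for data, ⊥, and tokens of types 2 and 3 are monotone, by the same arguments as before.

For a letter on (r, p), let u ≼_r v. If v contains ⊥, the letter is permitted after v. Otherwise neither word contains ⊥, and the result for L_0 applies.

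If u ≼_p v and the alarm is permitted after u, then again neither word contains ⊥, and the result for L_0 applies.

Thus cl(L) = L, and S_L realizes L. In S_L, peer p can always send ⊥.

**S_L is well-formed.** From any reachable configuration, let p send ⊥. Let v ∈ L be the send sequence so far. For each peer i, let x_i ∈ π_i(L) be its action sequence and y_i its mailbox content. By determinism, it suffices to show x_i y_i ∈ π_i(L).

- *Peer p.* We have x_p = π_p(w) for some w ∈ L that contains ⊥. Then w y_p ∈ L.
- *Peer t.* The word x_t y_t is 2-correct, because x_t is and y_t contains only tokens of type 2. It obeys (R1), because its tokens of each type are those of v. Inserting (1, d) before every (2, d) gives a word of L with projection x_t y_t.
- *Peer r.* Every letter lies in Σ_r, so x_r ∈ L. Put w = x_r y_r. Then x_r ≼_r w. Each channel carries the same sequence in v and w. Since x_r ≼_r v, an output of r that precedes an input of r in v also precedes it in w. Hence v ≼_p w and v ≼_t w. Therefore w ∈ cl(L) = L. ∎

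**Corollary 11.** Each of the following questions is undecidable for three peers with mailboxes.

1. Is L realized by some system? The system may be required to be deterministic or well-formed, or be allowed infinitely many states.
2. Does S_L realize L, with or without the requirement that it be well-formed?
3. Is S_L send-synchronizable?
4. Is there a system whose maximal executions have the same send sequences as the maximal paths of the protocol?

*Proof.* Questions 1 and 2 follow directly from Theorem 2.

For question 3, the rendezvous language of S_L is exactly L, because π_r(L) = L.

For question 4, present L deterministically. If the tag system does not halt, neither the protocol nor S_L has a finite maximal run, and their infinite send sequences agree. If it halts, any candidate system produces all words of L, and hence a word outside L. That execution extends to a maximal one. ∎

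Question 3 compares send sequences only. We make no claim about the stronger notion in [7] that also compares the configurations reached.

## 7. Protocols with accepting states

In [3], automata have designated accepting states. Only executions that end with all peers accepting and all queues empty are counted. Theorem 1 does not extend to that variant.

**Proposition 12.** With accepting states, realizability is undecidable already for two peers.

*Proof.* Put the data letters on (p, r) and the clock tokens on (r, p). Let F = Early ∪ Late. By the proof of Lemma 3, a word w is the send sequence of an accepting execution exactly when the peers accept words x_p ≼_p w and x_r ≼_r w with the same two channel sequences as w.

If the tag system does not halt, a word of F is determined by its channel sequences. Let both peers accept F. Then x_p = x_r, and the two relations force w = x_p. So F is realized.

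If it halts, take z and ρ as in the second part of Lemma 7. Put u = Early(z) and v = Late(z, ρ). Obtain w from u by moving the last letter of σ past the first clock token. Then u ≼_p w and v ≼_r w, and all three words have the same channel sequences. So every system that produces u and v also produces w.

The only words of F with these channel sequences are u and v. We have w ≠ u, and w ≠ v because |σ| ≥ 2. Hence F is not realizable. ∎
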